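\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\dchi}{\,d\chi}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The Petrovsky--Oleinik inequality in dimension four]{The Petrovsky--Oleinik inequality in dimension four is asymptotically sharp up to a factor $68/69$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonsingular real hypersurface of even degree $d$ divides $\RP^4$ into two halves. By the Petrovsky--Oleinik inequality, their Euler characteristics differ by at most $\frac{115}{192}d^4+O(d^3)$. We construct hypersurfaces for which they differ by at least $(\frac{85}{144}-o(1))d^4$, which is $68/69$ of the bound. The same fraction is attained on every polarized nonsingular real fourfold with a real point. Whether the constant $\frac{115}{192}$ itself is attained remains open. Our main tool is an asymptotically sharp result in dimension two: a complete intersection surface in such a fourfold can be divided, by a hypersurface of bounded degree, into halves whose Euler characteristics differ by nearly $h^{1,1}$.
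\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a nonsingular real projective variety of dimension four, and let $L$ be an ample real line bundle on $X$. A real section $s$ of an even power $L^d$ has a sign at every real point, so it divides the real locus $\R X$ into two halves $X_\pm=\{\pm s\ge0\}$. The difference $I(s)=\chi(X_+)-\chi(X_-)$ is one of the basic invariants in Hilbert's sixteenth problem. For projective space, Petrovsky and Oleinik \cite{PO} proved in 1949 that $|I(s)|$ is at most an explicit number which grows like $\frac{115}{192}d^4$. Kharlamov \cite{Kharlamov} identified this number as a Hodge number and extended the inequality to arbitrary $X$.

This paper concerns the sharpness of the inequality. Its analogues are sharp for plane curves, by Petrovsky \cite{Petrovsky}, and for surfaces in $\RP^3$, by Viro \cite{ViroSurf}; see \cite[\S2.4]{DK}. Arnold \cite{Arnold} restated the inequality as a bound on the index of the gradient of a form, extended it to all homogeneous vector fields, and asked whether it is best possible. Khovanskii \cite{Khovanskii} showed that it is for general vector fields. His examples are not required to be gradients of forms, however, and so they do not produce hypersurfaces. As far as we know, the question is open for hypersurfaces in $\RP^4$, even at the level of the leading coefficient. Demory \cite{Demory} has studied the invariant $I(s)$ for several families of maximal hypersurfaces in $\RP^4$. Smoothing the real forms of Chmutov's nodal threefolds \cite{Chmutov,BLS,Labs} gives the coefficient $\frac7{18}\approx0.389$, to be compared with $\frac{115}{192}\approx0.599$.

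Our first result, Theorem~\ref{thm:main}, gives the coefficient $\frac{85}{144}\approx0.590$ on every $X$ with a real point. We do not prove full sharpness: a gap of $1/69$ of the bound remains. The hypersurfaces come from equations $B^2-\varepsilon Y=0$. Such doubled hypersurfaces were used by Viro \cite{ViroSurf}, and Bihan \cite{Bihan} studied them asymptotically by patchworking $B$ and $Y$ along a mixed subdivision. We follow Bihan's strategy. In dimension four the invariant $I$ receives one contribution from the nodes of the threefold $B=0$ and another from the surface $B=Y=0$. For the first we use Chmutov's polynomials.

The second contribution is much larger, and it is the subject of our second result. In the usual mixed subdivision, one piece of the surface is a product of two curves. This piece carries a positive fraction of $h^{1,1}$, but its real part consists of tori and so has Euler characteristic zero. We recover the loss by letting $B$ and $Y$ vary together in one coordinate, which merges the product with a neighboring piece. We then arrange that the positive and negative contributions to the Euler characteristic can be separated by a hypersurface of bounded degree. Theorem~\ref{thm:surfaces} states that the resulting signed Euler characteristic is asymptotically as large as Hodge theory permits. The separation uses real rational functions with many real preimages. Functions of this kind also underlie Brugall\'e's curves with many even ovals \cite{Brugalle}.

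Two questions are left open. The first is whether the remaining gap can be closed. In our construction it comes entirely from the nodal threefold (Remark~\ref{rem:gap}). The second is whether the merging of pieces extends to higher dimensions, where products of more than two curves occur.

The paper is organized as follows. Section~\ref{sec:background} recalls the results that we use and states the two theorems. Section~\ref{sec:glue} attaches asymptotic invariants to Newton polytopes and shows that they are superadditive. Sections~\ref{sec:surfaces} and~\ref{sec:double} bound these invariants from below, for surfaces and for threefolds respectively. Section~\ref{sec:transfer} transfers the bounds to $X$ by means of a Newton--Okounkov body. Section~\ref{sec:example} spells out the case of projective space.

\section{Background: Euler integrals and Newton--Okounkov bodies}\label{sec:background}

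Throughout, $X$ is a geometrically irreducible nonsingular real projective fourfold with $\R X\neq\emptyset$, and $L$ is an ample real line bundle with top self-intersection number $(L^4)$.

We write $\chi$ for the Euler characteristic with compact supports. It is additive on semialgebraic sets, so one can integrate constructible functions against it, and the integral satisfies Fubini's theorem \cite{ViroInt}. A compact odd-dimensional manifold $M$ has $\chi(M)=\frac12\chi(\partial M)$. For a real subvariety $V\subseteq X$ and a real section $s$ of $L^d$ with $d$ even, we put
\[
I_V(s)=\int_{\R V}\sign(s)\dchi=\chi(\R V\cap\{s\ge0\})-\chi(\R V\cap\{s\le0\}),\qquad I(s)=I_X(s).
\]
The sign is normalized so that squares of real local sections of $L^{d/2}$ are nonnegative. The next lemma allows us to work with singular hypersurfaces.

\begin{lemma}\label{lem:smooth}
Let $V\subseteq X$ be nonsingular of even dimension, and suppose that $L^{d/2}$ is very ample. For every real $s\in H^0(X,L^d)$ there is a real $s'\in H^0(X,L^d)$ which cuts out a nonsingular divisor on $V$ and satisfies $I_V(s')\ge I_V(s)$.
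\end{lemma}

\begin{proof}
Let $\sigma$ be the sum of the squares of a real basis of $H^0(X,L^{d/2})$. Choose $\varepsilon>0$ so that the function $s/\sigma$ on $\R V$ has no critical value $y$ with $0<|y|\le\varepsilon$. The corresponding level sets are closed odd-dimensional manifolds, so they have $\chi=0$. The function $\sign(y+\varepsilon)+\sign(y-\varepsilon)-2\sign(y)$ vanishes for all other $y$. Fubini's theorem therefore gives
\[
I_V(s+\varepsilon\sigma)+I_V(s-\varepsilon\sigma)=2I_V(s).
\]
Take the section $s\pm\varepsilon\sigma$ with the larger value. It vanishes transversally on $\R V$, so small real perturbations do not change $I_V$. By Bertini's theorem a general such perturbation cuts out a nonsingular divisor.
\end{proof}

We recall the upper bound. Let $V$ be nonsingular of dimension $2m$, and suppose that $s$ cuts out a nonsingular divisor $D$ on $V$. The generalized Petrovsky--Oleinik inequality \cite{Kharlamov}, \cite[\S2.4]{DK} can be written as
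\begin{equation}\label{eq:PO}
|I_V(s)|\le \dim H^m\bigl(V,\Omega^m_V(\log D)\otimes L^{-d/2}\bigr).
\end{equation}
Indeed, by the Lefschetz formula, $I_V(s)$ is the trace of complex conjugation on the anti-invariant cohomology of the double cover $w^2=s$. This cohomology lies in the middle degree, its Hodge summands are the spaces $H^q(V,\Omega^p_V(\log D)\otimes L^{-d/2})$ \cite{EV}, and only the summand with $p=q$ contributes to the trace. The right side of \eqref{eq:PO} can thus be computed by Riemann--Roch. For $V=X$ it is
\begin{equation}\label{eq:115}
\frac{10(\frac12)^4-5(\frac32)^4+(\frac52)^4}{24}(L^4)d^4+O(d^3)=\frac{115}{192}(L^4)d^4+O(d^3).
\end{equation}
We also need the Hodge number of a nonsingular surface $Z\subset X$ cut out by sections of $L^{\alpha d}$ and $L^{\beta d}$. Adjunction and Noether's formula give
\begin{equation}\label{eq:h11}
h^{1,1}(Z)=\frac{16\alpha^3\beta+12\alpha^2\beta^2+16\alpha\beta^3}{24}(L^4)d^4+O(d^3).
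\end{equation}

We turn to Newton--Okounkov bodies. Fix $e_0$ with $L^{e_0}$ very ample, and let $\sigma_0$ be the sum of the squares of a real basis of $H^0(X,L^{e_0})$. The affine variety $X^\circ=\{\sigma_0\ne0\}$ contains $\R X$. Fix a point $o\in\R X$, real regular functions $z_1,\dots,z_4$ on $X^\circ$ which are local coordinates centered at $o$, and a real generator of $L$ near $o$. Sections of $L^d$ then expand as power series in $z$. Let $\Gamma_d\subset\Z^4$ be the set of lexicographically smallest exponents of nonzero real sections. Complex sections give the same set, since both sets have $h^0(L^d)$ elements. The \textbf{Newton--Okounkov body} $\Delta(L)$ is the closed convex hull of $\bigcup_d\Gamma_d/d$.

\begin{theorem}[{\cite{LM,KK}; see also \cite[\S2]{WN}}]\label{thm:NO}
The body $\Delta(L)$ has volume $(L^4)/24$. If $K$ is a compact subset of its interior, then $dK\cap\Z^4\subseteq\Gamma_d$ for all large $d$.
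\end{theorem}

We can now state our results.

\begin{theorem}\label{thm:main}
For large even $d$, let $I_d$ be the maximum of $|I(s)|$ over the real sections $s\in H^0(X,L^d)$ with nonsingular zero divisor. Then
\[
\frac{85}{144}(L^4)\le\liminf_{d\to\infty}\frac{I_d}{d^4}\le\limsup_{d\to\infty}\frac{I_d}{d^4}\le\frac{115}{192}(L^4).
\]
\end{theorem}

\begin{theorem}\label{thm:surfaces}
Let $\alpha,\beta$ be positive integers and let $\varepsilon>0$. There is an even integer $e$ with the following property. For every large $d$ there are a nonsingular surface $Z\subset X$, cut out by real sections of $L^{\alpha d}$ and $L^{\beta d}$, and a real section $h$ of $L^e$ cutting out a nonsingular curve on $Z$, such that
\[
I_Z(h)\ge(1-\varepsilon)\,h^{1,1}(Z).
\]
\end{theorem}

\begin{remark}
The upper bound in Theorem~\ref{thm:main} is \eqref{eq:PO} together with \eqref{eq:115}. Theorem~\ref{thm:surfaces} is asymptotically sharp: for fixed $e$, the bound that \eqref{eq:PO} gives for $|I_Z(h)|$ is $h^{1,1}(Z)+O(d^3)$.
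\end{remark}

The proofs occupy Sections~\ref{sec:glue} to~\ref{sec:transfer}.

\section{Signed Euler characteristics are superadditive}\label{sec:glue}

The aim of this section is Proposition~\ref{prop:super}. It is a simple form of Viro's patchworking \cite{ViroPatch,Sturmfels}, in which the pieces have disjoint Newton polytopes and nothing is asserted about the locus between them.

Let $T=(\R^*)^4$. All Laurent polynomials are real, in the variables $x_1,\dots,x_4$. The \textbf{support} of a Laurent polynomial is the set of its exponents.

\begin{definition}
A \textbf{signed region} is a pair $(g,h)$ of Laurent polynomials such that $U=\{x\in T:g(x)\ge0\}$ is compact, $0$ is a regular value of $g$ on $T$, and $h$ has no zero on $U$. It has \textbf{size at most $C$} if the supports of $g$ and $h$ lie in $[-C,C]^4$. We usually denote the signed region by $U$.

A Laurent polynomial $F$, or a pair $(B,Y)$ of Laurent polynomials, is \textbf{regular on $U$} if $0$ is a regular value of its restrictions to $U$ and to $\partial U$. In this case we put
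\[
J_U(F)=\int_U\sign(hF)\dchi,\qquad J_U(B,Y)=\int_{U\cap\{B=Y=0\}}\sign(h)\dchi.
\]
\end{definition}

By the isotopy theorem for transverse intersections, regularity and the value of $J_U$ are preserved by $C^1$-small perturbations of all the functions near $U$. We refer to this as \emph{stability}. They are also preserved when any of the functions is multiplied by the square of a monomial.

\begin{definition}\label{def:c}
Let $P,Q\subset\R^4$ be nonempty compact sets. Let $c(P)$ be the supremum of the numbers $\gamma$ for which there is a constant $C$ with the following property. For every large real $k$, there are a signed region $U$ of size at most $C$ and a Laurent polynomial $F$, regular on $U$ and supported within distance $C$ of $kP$, such that $J_U(F)\ge\gamma k^4$.

Define $c(P,Q)$ in the same way, using $J_U(B,Y)$ for pairs $(B,Y)$ which are regular on $U$ and supported within distance $C$ of $kP$ and $kQ$ respectively.
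\end{definition}

These invariants are nonnegative, since $U$ may be empty. They are monotone under inclusion, and homogeneous of degree $4$ under simultaneous dilation. Multiplying by squares of monomials shows that they do not change when $P$ or $Q$ is translated. Monomial changes of coordinates show that $c(P)$ is invariant under $GL_4(\Z)$.

For a nonzero integral linear form $\ell$, write $P'\le_\ell P''$ if $\max_{P'}\ell\le\min_{P''}\ell$.

\begin{proposition}\label{prop:super}
If $P'\le_\ell P''$, then $c(P'\cup P'')\ge c(P')+c(P'')$. If also $Q'\le_\ell Q''$, then
\[
c(P'\cup P'',Q'\cup Q'')\ge c(P',Q')+c(P'',Q'').
\]
\end{proposition}

We first describe the gluing operation. For $\tau>0$ put $\tau^\ell x=(\tau^{\ell_1}x_1,\dots,\tau^{\ell_4}x_4)$. Suppose that $\ell\le a$ on the support of $G'$ and $\ell\ge a+1$ on the support of $G''$. Define
\begin{equation}\label{eq:glue}
G_\tau(x)=G'(x)+\tau^{-a-1/2}G''(\tau^\ell x).
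\end{equation}
As $\tau\to0$ we have, coefficient by coefficient,
\begin{equation}\label{eq:limits}
G_\tau(x)\to G'(x),\qquad \tau^{a+1/2}G_\tau(\tau^{-\ell}x)\to G''(x).
\end{equation}

Two signed regions $U'=(g',h')$ and $U''=(g'',h'')$ can be glued as well. Multiply $h''$ by the square of a monomial so that \eqref{eq:glue} applies to $h'$ and $h''$, and let $h_\tau$ be the result. Put $g_\tau(x)=-g'(x)g''(\tau^\ell x)$. For small $\tau$ the sets $U'$ and $\tau^{-\ell}U''$ are disjoint, and $(g_\tau,h_\tau)$ is a signed region with underlying set
\[
U_\tau=U'\sqcup\tau^{-\ell}U''.
\]
By \eqref{eq:limits}, the sign of $h_\tau$ on the two parts is that of $h'$ and of $h''$ respectively. The size of $U_\tau$ is bounded in terms of $\ell$ and the sizes of $U'$ and $U''$.

\begin{proof}[Proof of Proposition~\ref{prop:super}]
For a given $k$, take data $(U',F')$ and $(U'',F'')$ as in Definition~\ref{def:c}. Since $P'\le_\ell P''$, we can multiply $F''$ by the square of a monomial independent of $k$ so that \eqref{eq:glue} applies. The polynomial $F_\tau$ is then supported within bounded distance of $k(P'\cup P'')$. By \eqref{eq:limits} and stability, for small $\tau$ it is regular on $U_\tau$ and
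\[
J_{U_\tau}(F_\tau)=J_{U'}(F')+J_{U''}(F'').
\]
For pairs, glue $B'$ to $B''$ and $Y'$ to $Y''$ with the same $\tau$, each with its own value of $a$.
\end{proof}

\section{Complete intersection surfaces attain the Hodge bound}\label{sec:surfaces}

In this section we bound $c(P,Q)$ from below. For $a\in\R^4_{\ge0}$ let $\square_a=\prod_i[0,a_i]$, and define
\[
H(a,b)=\sum_{S\subseteq\{1,2,3,4\}}\kappa_{|S|}\prod_{i\in S}a_i\prod_{i\notin S}b_i,\qquad(\kappa_0,\dots,\kappa_4)=(0,4,2,4,0).
\]
This is the leading term of $h^{1,1}$ for a complete intersection of multidegrees $a$ and $b$ in $(\mathbb P^1)^4$. The terms with $|S|=2$ correspond to products of curves.

\begin{theorem}\label{thm:box}
Suppose that $a_i>b_i$ for at most one index $i$, or that $a_i<b_i$ for at most one index $i$. Then $c(\square_a,\square_b)\ge H(a,b)$.
\end{theorem}

The proof takes many copies of two surfaces of very small degree.

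\subsection{Two model surfaces}
For $m>0$ and $u\in\RP^1$ let $\rho_m(u)=\sign(m^2-u^2)$, with $\rho_m(\infty)=-1$. Fix
\[
(m_1,m_2,m_3,m_4)=(\tfrac12,1,1,2),\qquad \rho(u_1,\dots,u_4)=\prod_i\rho_{m_i}(u_i).
\]
We call $\pm m_i$ the \textbf{marks} of the $i$-th factor of $(\RP^1)^4$. A \textbf{marked slice} is a subset obtained by setting some of the coordinates equal to marks. After multihomogenizing the equations, define compact nonsingular surfaces
\[
Z_1=\{u_4=0,\ u_1=u_2u_3\},\qquad Z_2=\{u_4=u_1,\ u_1=u_2u_3\}
\]
in $(\RP^1)^4$. Note that $u_1$ occurs in both equations of $Z_2$.

\begin{lemma}\label{lem:models}
Both surfaces are transverse to every marked slice, and
\[
\int_{Z_1}\rho\dchi=-4,\qquad\int_{Z_2}\rho\dchi=-6.
\]
\end{lemma}

\begin{proof}
Both surfaces are graphs over $\Sigma=\{u_1=u_2u_3\}\subset(\RP^1)^3$. Fixing one coordinate at a finite nonzero value cuts $\Sigma$ transversally in a circle, and fixing two cuts it transversally in a point. All remaining marked slices miss the surfaces, because $0,\frac12,1,2$ are distinct. This proves transversality.

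Let $\omega(u)$ be the integral of $\rho_1(u_2)\rho_1(u_3)$ over the fiber $u_1=u$ of $\Sigma$. There are three cases.
\begin{itemize}
\item If $u\notin\{0,\pm1,\infty\}$, the fiber is a circle divided into four open arcs of alternating sign. Hence $\omega(u)=0$.
\item If $u=\pm1$, the fiber is a circle, and the integrand is $-1$ on two open arcs and $0$ at their endpoints. Hence $\omega(u)=2$.
\item If $u\in\{0,\infty\}$, the fiber consists of two circles. The integral over each is $0$, and they meet at one point, where the integrand is $1$. Hence $\omega(u)=-1$.
\end{itemize}
On $Z_1$ the fibers over $0,1,-1,\infty$ are weighted by $\rho_{1/2}$, that is, by $1,-1,-1,-1$. On $Z_2$ they are weighted by $\rho_{1/2}\rho_2$, that is, by $1,-1,-1,1$. The two sums are $-4$ and $-6$.
\end{proof}

\subsection{Replicating the models}
We will pull the models back by the following rational functions.

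\begin{lemma}\label{lem:function}
Let $m>0$ and $N\ge1$, and let $A^\pm\subset\R$ be disjoint closed intervals centered at $\pm m$. There is a real rational function $\psi$ of degree $N$ whose real critical values lie in $A^+\cup A^-$, and such that the function
\[
\mu(u)=\sum_{t\in\R^*,\ \psi(t)=u}\sign(t)
\]
on $\RP^1$ equals $N\rho_m+\lambda^++\lambda^-$, where $\lambda^\pm$ vanishes outside $A^\pm$ and $\int\lambda^\pm\dchi=0$.
\end{lemma}

\begin{proof}
For small $\delta>0$, let $p$ and $q$ be the odd and even parts of $\sum_{j=0}^N\delta^{j^2}t^j$, and put $\psi=m(p-q)/(p+q)$. Since $q>0$ on $\R$ and $p(t)$ has the sign of $t$, we have $\rho_m(\psi(t))=\sign(t)$. Also $\psi(0),\psi(\infty)\in\{\pm m\}$.

At $t=\pm\delta^{-2j}$ the $j$-th term of the sum dominates the others as $\delta\to0$. Thus $\psi(t)$ is close to $-m$ if $j$ is even, and close to $m$ if $j$ is odd. By the intermediate value theorem, every $u\notin A^+\cup A^-$ has $N$ distinct preimages in $\R^*$, each of sign $\rho_m(u)$. Hence $\psi$ has degree $N$, such a point $u$ is not a critical value, and $\mu(u)=N\rho_m(u)$. Let $\lambda^\pm$ be the part of $\mu-N\rho_m$ supported on $A^\pm$.

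Each small one-sided neighborhood of a point $t\in\RP^1$ maps homeomorphically onto a one-sided neighborhood of $\psi(t)$. At $t=0$ and $t=\infty$ the two sides carry opposite signs. It follows that the value of $\mu$ at every point is the mean of its two one-sided limits. The same holds for $\rho_m$, and hence for $\lambda^\pm$. A compactly supported step function with this property has Euler integral zero, because the value on each open interval is counted with weight $-1$ there and with weight $\frac12$ at each endpoint.
\end{proof}

\begin{lemma}\label{lem:replicate}
Let $N_1,\dots,N_4$ be positive integers. In each of the two cases below, there is a pair of polynomials $(B,Y)$ which is regular on a signed region $U$ of size at most $2$, where $Y$ has multidegree at most $(N_1,N_2,N_3,0)$ and
\begin{enumerate}
\item $B$ has multidegree at most $(0,0,0,N_4)$, and $J_U(B,Y)=4N_1N_2N_3N_4$;
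\item $B$ has multidegree at most $(N_1,0,0,N_4)$, and $J_U(B,Y)=6N_1N_2N_3N_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_0$ be $Z_1$ in the first case and $Z_2$ in the second. By compactness, we can choose intervals $A_i^\pm$ about the marks so that the transversality in Lemma~\ref{lem:models} persists when the marks are replaced by arbitrary points of these intervals. Let $\psi_i$ be given by Lemma~\ref{lem:function} for $m_i,N_i,A_i^\pm$, and let $\mu_i,\lambda_i^\pm$ be the corresponding functions. Substitute $u_i=\psi_i(x_i)$ in the two multihomogeneous equations of $Z_0$. This gives polynomials $B,Y$ of the stated multidegrees. The real critical values of $\psi_i$ lie in $A_i^+\cup A_i^-$, so the map $(\psi_1,\dots,\psi_4)$ is transverse to $Z_0$. Hence $0$ is a regular value of $(B,Y)$ on $T$. Let $Z\subset T$ be the zero set. By Fubini's theorem,
\[
\int_Z\sign(x_1x_2x_3x_4)\dchi=\int_{Z_0}\prod_i\bigl(N_i\rho_{m_i}+\lambda_i^++\lambda_i^-\bigr)(u_i)\dchi.
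\]

Expand the product, and consider a term in which the factors $\lambda_i^\pm$ occur exactly for $i$ in a nonempty set $S$. Project $Z_0$ to the coordinates in $S$. Over the relevant product of intervals, this projection is proper and is a submersion on each stratum cut out by the marks of the other coordinates. The integral of $\prod_{i\notin S}\rho_{m_i}$ over its fibers is therefore constant there. So the term is a multiple of $\prod_{i\in S}\int\lambda_i^\pm\dchi=0$. Only the term $N_1N_2N_3N_4\int_{Z_0}\rho\dchi$ survives.

Finally take $h=-x_1x_2x_3x_4$ and
\begin{equation}\label{eq:gR}
g=R-\sum_i(x_i^2+x_i^{-2}),\qquad R\gg0.
\end{equation}
The sum in \eqref{eq:gR} is a proper function with finitely many critical values on $T$ and on $Z$. Hence $(B,Y)$ is regular on $U$, and $Z\setminus U$ is a disjoint union of open cylinders, which do not contribute to the integral. Lemma~\ref{lem:models} now gives the stated values.
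\end{proof}

\subsection{Boxes and pyramids}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Regard $(a,b)$ as a list of four vectors $(a_i,b_i)\in\R^2_{\ge0}$. The function $H$ is linear in each of them. By Proposition~\ref{prop:super}, $c(\square_a,\square_b)$ is superadditive in each of them. Put $\mathsf b=(1,0)$, $\mathsf y=(0,1)$ and $\mathsf s=(1,1)$, and write
\[
(a_i,b_i)=\min(a_i,b_i)\,\mathsf s+\max(a_i-b_i,0)\,\mathsf b+\max(b_i-a_i,0)\,\mathsf y.
\]
Expanding, we may assume that each vector is a positive multiple of $\mathsf s$, $\mathsf b$ or $\mathsf y$. The hypothesis guarantees that the type $\mathsf{bbyy}$ does not occur in the expansion, in any order.

If $\mathsf s$ occurs more than once, keep one occurrence and split the others as $\mathsf s=\mathsf b+\mathsf y$. If the resulting type is $\mathsf{sbbb}$ or $\mathsf{syyy}$, split the last $\mathsf s$ as well. Up to permuting the variables and exchanging the two polynomials, three types remain:
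\[
\mathsf{yyyy},\qquad\mathsf{yyyb},\qquad\mathsf{syyb}.
\]
If the four multiples are $n_1,\dots,n_4$, then $H$ equals $0$, $4\prod n_i$ and $6\prod n_i$ respectively. The first case is trivial. The other two follow from Lemma~\ref{lem:replicate} with $N_i=\lfloor kn_i\rfloor$.
\end{proof}

We record two consequences. Consider the unimodular simplex and its facet
\[
\Pi=\{p\in\R^4_{\ge0}:p_1+p_2+p_3\le p_4\le1\},\qquad\Pi^{\mathrm{top}}=\Pi\cap\{p_4=1\}.
\]

\begin{corollary}\label{cor:pairs}
\begin{enumerate}
\item For every convex body $K\subset\R^4$ and all $\alpha,\beta>0$,
\[
c(\alpha K,\beta K)\ge(16\alpha^3\beta+12\alpha^2\beta^2+16\alpha\beta^3)\vol(K).
\]
\item We have $c(\Pi^{\mathrm{top}},2\Pi)\ge\frac{26}3$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take a cubical grid of mesh $1/n$, and apply Theorem~\ref{thm:box} to the pair $(\alpha\Lambda,\beta\Lambda)$ for each grid cube $\Lambda\subseteq K$. A finite union of grid cubes can be cut into single cubes by successive cuts along grid hyperplanes. So Proposition~\ref{prop:super} allows us to add the resulting bounds. Now let $n\to\infty$.

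For (2), let $\Delta$ be the standard simplex in $\R^3$, and let $r\ge0$ and $\theta>0$. The vectors $a=(\frac1n,\frac1n,\frac1n,0)$ and $b=(\frac rn,\frac rn,\frac rn,\theta)$ satisfy the hypothesis of Theorem~\ref{thm:box}, and $H(a,b)=\theta(4+6r+12r^2)/n^3$. The grid argument applied to $\Delta$ gives
\[
c\bigl(\Pi^{\mathrm{top}},\,r\Delta\times[r,r+\theta]\bigr)\ge\frac\theta6(4+6r+12r^2).
\]
If $r+\theta\le2$, the prism $r\Delta\times[r,r+\theta]$ lies in $2\Pi$. Since $\Pi^{\mathrm{top}}\le_\ell\Pi^{\mathrm{top}}$ for $\ell=p_4$, Proposition~\ref{prop:super} lets us stack these prisms. Letting $\theta\to0$, we obtain
\[
c(\Pi^{\mathrm{top}},2\Pi)\ge\frac16\int_0^2(4+6r+12r^2)\,dr=\frac{26}3.\qedhere
\]
\end{proof}

\section{Doubling a nodal threefold}\label{sec:double}

We now pass from pairs of polynomials to a single polynomial. The result of this section is the following.

\begin{theorem}\label{thm:polytope}
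We have $c(\Pi)\ge\frac{85}{144}$. More generally, $c(K)\ge\frac{85}{144}\cdot24\vol(K)$ for every convex body $K\subset\R^4$.
\end{theorem}

We need two lemmas. The first is the standard description of a doubled hypersurface (cf.\ \cite{Bihan}).

\begin{lemma}\label{lem:double}
Suppose that both $B$ and $(B,Y)$ are regular on a signed region $U=(g,h)$. Let $(\tilde B,\tilde Y)$ be sufficiently $C^1$-close to $(B,Y)$ on $U$, and let $\eta>0$ be sufficiently small, independently of $(\tilde B,\tilde Y)$. Then $F=\tilde B^2-\eta^2\tilde Y$ is regular on $U$, and
\[
J_U(F)=\int_U\sign(h)\dchi-J_U(B,Y).
\]
\end{lemma}

\begin{proof}
We work on one connected component $U_0$ of $U$, where $h$ has constant sign. Consider the compact subsets
\[
M=\{\tilde B=\eta w,\ w^2\le\tilde Y\},\qquad W=\{\tilde B=\eta w,\ w^2=\tilde Y\}
\]
of $U_0\times\R$. At $(\tilde B,\tilde Y,\eta)=(B,Y,0)$ the defining equations are transverse, in the interior and on the boundary. So transversality and the topology of $(M,W)$ persist for nearby parameters. Put $S=U_0\cap\{B=0,\,Y\ge0\}$ and $Z=U_0\cap\{B=Y=0\}$. Computing at $\eta=0$, we find $\chi(M)=\chi(S)$ and $\chi(W)=2\chi(S)-\chi(Z)$.

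For $\eta>0$ we can eliminate $w$. This identifies $M$ with $\{F\le0\}$ and $W$ with $\{F=0\}$, and it shows that $F$ is regular. Therefore
\[
\int_{U_0}\sign(F)\dchi=\chi(U_0)-2\chi(M)+\chi(W)=\chi(U_0)-\chi(Z).\qedhere
\]
\end{proof}

The second lemma uses Chmutov's threefolds \cite{Chmutov,Labs}, built from the real folding polynomials of \cite{BLS}. We include the count of nodes because we also need their signatures.

\begin{lemma}\label{lem:vertex}
For each integer $k\ge2$ there are a polynomial $B_0$ supported in $k\Pi$, a number $\eta_0>0$, and a signed region $U$ of size at most $2$, such that $B_0^2-\eta_0^2$ is regular on $U$ and
\[
J_U(B_0^2-\eta_0^2)=\tfrac79k^4+O(k^3).
\]
\end{lemma}

\begin{proof}
Let $t_j=e^{i\theta_j}$ with $\theta_1+\theta_2+\theta_3=0$, and put $\zeta=t_1+t_2+t_3$. The $t_j$ are the roots of $t^3-\zeta t^2+\bar\zeta t-1$. So $\zeta$ determines the unordered triple, and $\theta\mapsto\zeta$ is a local diffeomorphism wherever the $t_j$ are distinct. By Newton's identities, $2\sum_j\cos(k\theta_j)$ is a real polynomial $f_k$ in $(\operatorname{Re}\zeta,\operatorname{Im}\zeta)$ with leading form $\zeta^k+\bar\zeta^k$.

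At a critical point, the Hessian in the variables $\theta$ is $-2k^2\sum_j\cos(k\theta_j)\,d\theta_j^2$. Triples of distinct $t_j$ thus give the following nondegenerate critical points of $f_k$, where $\xi$ is a primitive cube root of unity.
\[
\begin{array}{c|c|c|c}
\{t_1^k,t_2^k,t_3^k\}&\text{type}&\text{value}&\text{number}\\\hline
\{1,1,1\}&\text{maximum}&6&k^2/6+O(k)\\
\{1,-1,-1\}&\text{saddle}&-2&\binom k2\\
\{\xi,\xi,\xi\}\text{ or }\{\bar\xi,\bar\xi,\bar\xi\}&\text{minimum}&-3&k^2/3+O(k)
\end{array}
\]
The extrema correspond to the triples with equal $k$-th powers and product $1$, and there are $\frac3k\binom k3=\binom{k-1}2$ of these. We have found $(k-1)^2$ critical points, so by B\'ezout's theorem there are no others.

Let $f(y)=f_k(y_1,y_2)-f_k(y_3,y_4)$. The singular points of $\{f=0\}$ are the pairs of critical points of the same type. Each is a node of signature $(2,2)$, and their number is
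\[
\nu=\left(\tfrac1{36}+\tfrac14+\tfrac19\right)k^4+O(k^3)=\tfrac7{18}k^4+O(k^3).
\]
Translate the variables so that all nodes lie in $T$, and put $B_0(x)=f(x_1x_4,x_2x_4,x_3x_4,x_4)$. This substitution is an automorphism of $T$, and $B_0$ is supported in $k\Pi$.

Take $h=-1$, and take $g$ as in \eqref{eq:gR}, with $R$ so large that the nodes lie in the interior of $U$ and $\partial U$ is transverse to $\{B_0=0\}$. Put $\chi_0=\frac12\chi(\partial U\cap\{B_0=0\})$. For small $y\ne0$, the set $U\cap\{B_0=y\}$ is a compact $3$-manifold with Euler characteristic $\chi_0$. The link of each node is a torus, so $\chi(U\cap\{B_0=0\})=\chi_0+\nu$. For small $\eta_0$, the polynomial $B_0^2-\eta_0^2$ is therefore regular on $U$, and Fubini's theorem gives
\[
\int_U\sign(B_0^2-\eta_0^2)\dchi=\chi(U)-2(\nu-\chi_0)-2\chi_0=\chi(U)-2\nu.
\]
Since $U$ is a union of $16$ balls, the lemma follows.
\end{proof}

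\begin{proof}[Proof of Theorem~\ref{thm:polytope}]
We first show that $c(2\Pi)\ge\frac{26}3+\frac79=\frac{85}9$. It suffices to treat integral $k$ in Definition~\ref{def:c}. Let $B_0,\eta_0,U'$ be given by Lemma~\ref{lem:vertex}.

Fix $\gamma<\frac{26}3$. By Corollary~\ref{cor:pairs}(2) there is a pair $(B_1,Y_1)$, supported within bounded distance of $(k\Pi^{\mathrm{top}},2k\Pi)$ and regular on a signed region $U''=(g'',h'')$ of bounded size, for which $J_{U''}(B_1,Y_1)\ge\gamma k^4$. Replace $h''$ by $-h''$, so that $J_{U''}(B_1,Y_1)\le-\gamma k^4$. By Sard's theorem and stability, after perturbing one coefficient of $B_1$ we may assume that $B_1$ is also regular on $U''$.

Let $\ell=p_4$. After multiplying by squares of monomials independent of $k$, we have $\ell\ge k+1$ on the support of $B_1$ and $\ell\ge1$ on the support of $Y_1$. Following \eqref{eq:glue}, put
\[
B_\tau=B_0+\tau^{-k-1/2}B_1(\tau^\ell x),\qquad Y_\tau=\eta_0^2+\tau^{-1/2}Y_1(\tau^\ell x),\qquad F_\tau=B_\tau^2-Y_\tau.
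\]
Then $F_\tau$ is supported within bounded distance of $2k\Pi$. As $\tau\to0$ we have $F_\tau\to B_0^2-\eta_0^2$. We also have
\[
\tau^{2k+1}F_\tau(\tau^{-\ell}x)=\tilde B^2-\tau^{2k+1/2}\,\tilde Y,
\]
where $(\tilde B,\tilde Y)\to(B_1,Y_1)$ by \eqref{eq:limits}. Let $U_\tau$ be glued from $U'$ and $U''$ as in Section~\ref{sec:glue}. Apply stability on the first part and Lemma~\ref{lem:double} on the second. For small $\tau$, we find that $F_\tau$ is regular on $U_\tau$ and
\[
J_{U_\tau}(F_\tau)\ge\tfrac79k^4+O(k^3)+\int_{U''}\sign(h'')\dchi+\gamma k^4.
\]
The integral is bounded independently of $k$, because $U''$ and $h''$ are given by polynomials of bounded degree. This proves $c(2\Pi)\ge\frac{85}9$, and hence $c(\Pi)\ge\frac{85}{144}$.

The hyperplanes $p_i=p_j$ cut the unit cube into $24$ unimodular simplices. By Proposition~\ref{prop:super}, $c([0,1]^4)\ge24\,c(\Pi)$. The bound for $K$ follows by the grid argument of Corollary~\ref{cor:pairs}.
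\end{proof}

\section{From polytopes to fourfolds}\label{sec:transfer}

It remains to realize our Laurent polynomials by sections on $X$, and to deal with the part of $\R X$ outside the signed region. For the first task we use the usual degeneration of sections to their initial monomials (cf.\ \cite{Anderson}). For the second we choose two multipliers whose signs agree on the region and are opposite outside it.

\begin{lemma}\label{lem:transfer}
For every $C$ there is an even integer $e$, with $L^{e/2}$ very ample, such that the following statements hold for every signed region $U$ of size at most $C$.
\begin{enumerate}
\item Let $F$ be regular on $U$ and supported in $\Gamma_n$, with $n$ even. Then there are real sections $s$ of $L^n$ and $h^*$ of $L^e$ with $I(h^*s)\ge J_U(F)$.
\item Let $(B,Y)$ be regular on $U$, with supports in $\Gamma_n$ and $\Gamma_{n'}$, where $L^n$ and $L^{n'}$ are very ample. Then there are a nonsingular surface $Z$, cut out by real sections of $L^n$ and $L^{n'}$, and a real section $h^*$ of $L^e$ with $I_Z(h^*)\ge J_U(B,Y)$.
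\end{enumerate}
\end{lemma}

\begin{proof}
For each $p\in\Gamma_n$ choose a real section $s_p=z^p+(\text{lexicographically larger terms})$. Let $w=(M^3,M^2,M,1)$, where the integer $M$ exceeds the coordinate sum of every element of $\Gamma_n$, and of $\Gamma_{n'}$ in case (2). Every other term of $s_p$ then has larger $w$-weight than $z^p$. In the coordinates $x=\tau^{-w}z$ near $o$, the section $\tau^{-w\cdot p}s_p$ therefore tends to $x^p$ as $\tau\to0$, with all derivatives, uniformly on compact sets. Taking linear combinations, we obtain a real section $s$ tending to $F$ in case (1), and real sections tending to $B$ and $Y$ in case (2).

Write $U=(g,h)$. After multiplying by the square of a monomial, we may assume that $g$ and $h$ are polynomials of degree bounded in terms of $C$. By continuity, $g\le0$ on $\R^4\setminus U$. Fix a neighborhood $O$ of $o$ in $\R X$ on which $z$ is a chart. Fix also a real regular function $q$ on $X^\circ$ which vanishes at $o$ and is positive on the rest of $\R X$. Choose $\lambda>0$ so that $\lambda q>\sup_{\R^4}g$ on $\R X\setminus O$, and put
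\[
\tilde g=g(\tau^{-w}z)-\lambda q-\tau,\qquad\tilde h=h(\tau^{-w}z).
\]
The set $\tilde U=\{\tilde g\ge0\}\subset\R X$ is contained in $O$, and in the coordinates $x$ it is contained in $U$. In these coordinates $\tilde g\to g$ near $U$. So for small $\tau$, stability applies to $\tilde U$, $\tilde h$ and the sections above.

The functions $\tilde g$ and $\tilde h$ are polynomials of bounded degree in the fixed functions $z_1,\dots,z_4,q$. Hence, for some $j\ge1$ depending only on $C$,
\[
h_1=\tilde h\,\sigma_0^j\qquad\text{and}\qquad h_2=\tilde g\tilde h\,\sigma_0^j
\]
are sections of $L^e$ with $e=2e_0j$. On $\R X$ they satisfy
\begin{equation}\label{eq:average}
\sign(h_1)+\sign(h_2)=(2\cdot\mathbf 1_{\tilde U}-\mathbf 1_{\partial\tilde U})\sign(\tilde h).
\end{equation}

In case (1), multiply \eqref{eq:average} by $\sign(s)$ and integrate. Each component of $\partial\tilde U$ is a closed $3$-manifold, and $s$ divides it into two $3$-manifolds with the same boundary. So the boundary term vanishes, and $I(h_1s)+I(h_2s)=2J_U(F)$.

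In case (2), use Bertini's theorem and stability to perturb the two sections so that their common zero locus $Z$ is nonsingular. Integrate \eqref{eq:average} over $\R Z$. Since $\R Z\cap\partial\tilde U$ is a union of circles, we get $I_Z(h_1)+I_Z(h_2)=2J_U(B,Y)$.

In either case one of $h_1,h_2$ serves as $h^*$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:surfaces}]
Let $K$ be a convex body in the interior of $\Delta(L)$. By Theorem~\ref{thm:NO}, we can take $24\vol(K)$ as close to $(L^4)$ as we like. The same theorem, applied to a slightly larger body, shows that for fixed $C$ and large $n$, every lattice point within distance $C$ of $nK$ lies in $\Gamma_n$.

Let $\gamma<\frac{85}{144}\cdot24\vol(K)$. By Theorem~\ref{thm:polytope} there is a constant $C$ as in Definition~\ref{def:c}. Let $e$ be given by Lemma~\ref{lem:transfer}. For large even $d$, apply part (1) of that lemma with $n=k=d-e$. We obtain a real section of $L^d$ with $I\ge\gamma(d-e)^4$, and by Lemma~\ref{lem:smooth} we may assume that its zero divisor is nonsingular. This proves Theorem~\ref{thm:main}.

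For Theorem~\ref{thm:surfaces}, let $\gamma<(16\alpha^3\beta+12\alpha^2\beta^2+16\alpha\beta^3)\vol(K)$. Use Corollary~\ref{cor:pairs}(1) with $k=d$, and Lemma~\ref{lem:transfer}(2) with $n=\alpha d$ and $n'=\beta d$. We obtain $Z$ and $h^*$ with $I_Z(h^*)\ge\gamma d^4$, where $e$ does not depend on $d$. By Lemma~\ref{lem:smooth} we may assume that $h^*$ cuts out a nonsingular curve on $Z$. Comparing with \eqref{eq:h11} completes the proof.
\end{proof}

\section{Example: hypersurfaces in projective $4$-space}\label{sec:example}

Let $X=\mathbb P^4$ and $L=\mathcal O(1)$, so that sections of $L^d$ are forms $F$ of degree $d$ in five variables. For a nonsingular form of even degree, the inequality of \cite{PO} reads
\[
|I(F)|\le\#\bigl\{a\in\{1,\dots,d-1\}^5:a_1+\dots+a_5=5d/2\bigr\}.
\]
Moreover $I(F)$ is the index of the vector field $\nabla F$ at the origin of $\R^5$ \cite{Arnold}. Since $\frac{85}{144}=\frac{68}{69}\cdot\frac{115}{192}$, Theorem~\ref{thm:main} gives the following.

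\begin{corollary}
For large even $d$, there are nonsingular real forms of degree $d$ in five variables for which $\chi(X_+)-\chi(X_-)$, or equivalently the index of the gradient, is at least $\frac{68}{69}-o(1)$ times the Petrovsky--Oleinik bound.
\end{corollary}

\begin{remark}\label{rem:gap}
We can locate the remaining gap. For $d=2k$, the leading term of the Petrovsky--Oleinik bound splits as
\[
\frac{115}{12}k^4=\frac{26}3k^4+2\cdot\frac{11}{24}k^4.
\]
The first summand is the leading term of $h^{1,1}$ for a surface of bidegree $(k,2k)$, and Corollary~\ref{cor:pairs}(2) attains it. In the second summand, $\frac{11}{24}k^4$ is the leading term of $h^{2,1}$ for a threefold of degree $k$. Lemma~\ref{lem:vertex} supplies only $\frac7{18}k^4$ in its place. The proof of Theorem~\ref{thm:polytope} uses nothing about $B_0$ beyond the statement of that lemma. So if the coefficient $\frac79$ there can be replaced by a larger number $\gamma_0$, then the lower bound in Theorem~\ref{thm:main} becomes $\bigl(\frac{13}{24}+\frac{\gamma_0}{16}\bigr)(L^4)$.
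\end{remark}

\end{document}
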